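# Ask the Victims: A Short Proof of the Complexity of Strong Secure Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brice, Raskin, Sassolas, Scerri and van den Bogaard identified safe exchange protocols with *strong secure equilibria*, and classified the complexity of checking such an equilibrium and of deciding whether one exists. We give a shorter proof of the whole classification, including its parameterized part. Existence is decided by a recursion on the graph of the game, with no deviator game, and one algorithm gives all four upper bounds for that problem. The lower bounds come from one lemma and two arenas.

## 1 Introduction

A fair exchange protocol should protect each participant against the others. In the model of Brice et al. [3], participants may collude and may cause harm for its own sake, but none of them accepts to be harmed in the process. The strategy profiles that resist such coalitions are called *strong secure equilibria* (SSEs). The main result of [3], summarized in its Table 1, gives the complexity of the checking and existence problems for SSEs in parity games and in ω-regular games.

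We reprove every entry of that table (Theorem 2), as well as the link between safe protocols and SSEs (Theorem 1).

### 1.1 Approach and contributions

The proof rests on three observations.

- **Coalitions need not be mentioned.** A profile is an SSE exactly when every play that has victims contains a deviation by a victim (Lemma 1).
- **Deviations need not be simulated.** The proof in [3] builds a game on pairs of a vertex and a set of deviators, in which one player proposes edges and the other may overrule them. But adding a deviator can only help the defence. It is therefore enough to forbid the vertices whose owner could not be punished, which gives a recursion on the original graph (Lemma 5).
- **Hardness needs one gadget.** Give all players but one a permanent exit, and tell them to take it. Whoever continues to play is then a deviator (Lemma 2). This lemma and two arenas replace the eight reductions of [3]. The punishing module and the tree automata used there disappear.

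For existence, [3] imports three different results on Emerson–Lei games [4, 11, 12]. We use a single solver and prove it in full (Lemma 6). A reader who accepts standard results on two-player games may skip that proof.

The only results used without proof are the determinacy of Muller games [5], Savitch's theorem, the simulation of time by alternating space [7], and the hardness of SAT, QBF and Clique.

### 1.2 Related works

The proofs of [3] adapt Brenguier's deviator game [1]. The existence problem is also treated in Brice's thesis [2, Chapter 9]. We know of no other proof of the classification.

Lemma 5 is modelled on the retaliation regions that Chatterjee, Doyen, Filiot and Raskin use for doomsday equilibria [8]. Mizuno, Takata and Seki [16] give a similar description of secure equilibria. One layer of regions suffices in those settings, whereas SSEs call for nested layers.

The idea of Lemma 6 is not ours. It is the precision technique of Lehtinen, Parys, Schewe and Wojtczak [14], carried from parity games to the McNaughton–Zielonka recursion for Muller games [15, 17]. The fixed-parameter tractability of those games is due to Calude et al. [6].

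For checking we keep the product graph of [3], and the gain is only that one test serves three bounds. That test uses the component refinement of Emerson and Lei [10]. Our exits abstract a device found in several reductions of [3], and our formula arena is their SAT arena with quantifiers added. Checking a computation with many small automata goes back to Kozen [13]; see [9] for the parameterized setting.

## 2 General formalisms

### 2.1 Games and victims

A *game* has a set $\Pi$ of players, each with a set of strategies and a payoff function $\mu_i$ on strategy profiles. For $C\subseteq\Pi$, we write $\sigma_C$ and $\sigma_{-C}$ for the restrictions of a profile $\sigma$ to $C$ and to $\Pi\setminus C$.

**Definition 1 (SSE).** A *harmful deviation* of a coalition $C$ from $\sigma$ is a profile $\alpha$ with $\alpha_{-C}=\sigma_{-C}$, such that $\mu_i(\alpha)\ge\mu_i(\sigma)$ for all $i\in C$ and $\mu_j(\alpha)<\mu_j(\sigma)$ for some $j\notin C$. An *SSE* is a profile from which no coalition has a harmful deviation.

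Call $i$ a *victim* of $\alpha$ if $\mu_i(\alpha)<\mu_i(\sigma)$.

**Lemma 1.** *The profile $\sigma$ fails to be an SSE if and only if some profile $\alpha$ has a nonempty set $L$ of victims and satisfies $\alpha_L=\sigma_L$.*

*Proof.* The victims of a harmful deviation lie outside the coalition, so they follow $\sigma$. Conversely, such an $\alpha$ is a harmful deviation of $\Pi\setminus L$. ∎

### 2.2 Safe protocols as strong secure equilibria

In a *protocol challenge*, each agent $a$ has a set of behaviors and a set $\mathsf{Wrong}_a$ of profiles that wrong $a$. There is also an Infrastructure $\mathbb I$, with $\mathsf{Wrong}_{\mathbb I}=\emptyset$, and a set $\mathsf{Com}$ of profiles. A behavior of $\mathbb I$ is *compliant* if all profiles containing it are in $\mathsf{Com}$. For the version without compliance, omit $\mathbb I$ and let $\mathsf{Com}$ contain all profiles.

A *protocol* is a nonempty set $P$ of profiles. An *attack* is a profile in $\mathsf{Com}$ that agrees with some $\beta\in P$ outside a set $A$ of agents, wrongs somebody, and wrongs nobody in $A$. The protocol is *safe* if it has no attack and $\beta_{\mathbb I}$ is compliant for every $\beta\in P$.

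In the associated game, an agent $a\neq\mathbb I$ gets $0$ on $\mathsf{Wrong}_a\cap\mathsf{Com}$, the Infrastructure gets $0$ outside $\mathsf{Com}$, and all other payoffs are $1$.

**Theorem 1.** *A protocol is safe if and only if each of its elements is an SSE with payoff $(1,\dots,1)$.*

*Proof.* Let $Z(\alpha)$ be the set of agents who get $0$ in $\alpha$. Say that $\alpha$ *refutes* $\beta$ if $Z(\alpha)\ne\emptyset$ and $\alpha$ agrees with $\beta$ on $Z(\alpha)$. A profile in which somebody gets $0$ refutes itself. So, by Lemma 1, the unrefuted profiles are the SSEs with payoff $(1,\dots,1)$.

For $\alpha\notin\mathsf{Com}$ we have $Z(\alpha)=\{\mathbb I\}$, so some such $\alpha$ refutes $\beta$ exactly when $\beta_{\mathbb I}$ is not compliant. For $\alpha\in\mathsf{Com}$, the set $Z(\alpha)$ consists of the wronged agents, so $\alpha$ refutes an element of $P$ exactly when it is an attack. ∎

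### 2.3 Finite models

From now on, games are played on a finite graph $(V,E)$ without dead ends, with an initial vertex $v_0$. Each vertex has an owner, who chooses the next vertex as a function of the *history*, the finite path built so far. Infinite paths are *plays*, and the play generated by a profile is its *outcome*. Each player wins or loses each play, with payoff $1$ or $0$.

A player *deviates from $\sigma$ along a play* if one of their moves differs from what $\sigma$ prescribes. The play is *consistent with $\sigma_L$* if no member of $L$ deviates, that is, if it is the outcome of some $\alpha$ with $\alpha_L=\sigma_L$. Call a play *harmful* if it has victims and none of them deviates. Lemma 1 now reads:

> A profile is an SSE if and only if no play from $v_0$ is harmful.

A *Mealy machine* for a set of players has finitely many states, one of them initial. Its transitions have the form $(q,u,q',v)$, with $uv\in E$, when one of these players owns $u$, and $(q,u,q')$ otherwise. Every pair $(q,u)$ has at least one transition, and exactly one if the machine is *deterministic*.

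Strategies $\sigma$ are *compatible* with the machine if histories $h$ can be labelled by states $q_h$ so that the empty history gets the initial state and each $(q_h,u,q_{hu},\sigma(hu))$ is a transition. The last component is omitted at the vertices of other players.

## 3 Algorithms

### 3.1 Definition of the problems

In a *parity game*, player $i$ has a coloring $\kappa_i:V\to\{0,\dots,k-1\}$ and wins if the least color seen infinitely often is even. Objectives that use only the colors $1$ and $2$ are *co-Büchi*. In an *ω-regular game*, the colors of player $i$ are placed on the states of a deterministic automaton that reads the play. We write $n=|\Pi|$, and $s$ for the size of the input.

**Problem 1 (checking).** Given a game and Mealy machines, is every compatible profile an SSE? In the *monolithic* version there is one machine for all players. In the *composite* version there is one per player.

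**Problem 2 (existence).** Given a game and $x\in\{0,1\}^\Pi$, is there an SSE with payoff $x$? In the *constrained* version, its outcome must also satisfy a condition $\mathsf{Corr}$, presented in the same way as the objectives.

We use two routine products. The product of an ω-regular game with its automata is a parity game with at most $s^{n+2}$ vertices. Since the automata are deterministic, it has the same histories, strategies and payoffs. Likewise, running one machine per player in parallel gives a monolithic machine with at most $s^n$ states and the same compatible profiles.

### 3.2 Results

**Theorem 2 (main theorem of [3]).** *The following bounds hold.*

| | Parity games | ω-regular games |
|---|---|---|
| Monolithic checking | coNP-complete; FPT in $n$ | PSPACE-complete; in XP and W[1]-hard for $n$ |
| Composite checking | PSPACE-complete; in XP and W[1]-hard for $n$ | PSPACE-complete; in XP and W[1]-hard for $n$ |
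| Existence, constrained or not | PSPACE-complete, even for co-Büchi objectives; FPT in $(n,k)$; for $n=2$, at least as hard as zero-sum parity games | EXPTIME-complete, even for $k=2$; XP-complete for $(n,k)$ |

*The lower bounds for checking hold with deterministic machines.*

Membership in XP gives polynomial time when the parameters are fixed. For ω-regular existence with $k=2$, the table of [3] lists PSPACE-hardness, which the entry above implies.

Section 3.3 prepares the lower bounds. Section 3.4 proves the first two rows, and Section 3.5 proves the third.

### 3.3 A tool for the lower bounds: exits

Let $G$ be a game with a distinguished player $0$, who does not own $v_0$ and whose objective is irrelevant. A play from $v_0$ is *unanimous* if it is won by every player other than $0$ who owns one of its vertices. A strategy of player $0$ is *blocking* if no play consistent with it is unanimous.

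Build $G^\blacktriangledown$ by adding a sink $\blacktriangledown$, with an edge to it from every vertex that player $0$ does not own. Everybody wins the plays that reach $\blacktriangledown$. The other plays are lost by player $0$, and keep their payoffs for the other players. This preserves parity objectives, co-Büchi objectives, and automata with colors in $\{0,1\}$.

**Lemma 2.** *The game $G^\blacktriangledown$ has an SSE with payoff $(1,\dots,1)$ if and only if player $0$ has a blocking strategy in $G$. If all vertices of player $0$ have a single successor, this is also equivalent to "always exit" being an SSE.*

*Proof.* Let $\sigma$ be an SSE with payoff $(1,\dots,1)$. The victims of a unanimous play are player $0$ and possibly some players who never move. Such a play would be harmful if it were consistent with $\sigma_0$. Hence $\sigma_0$ is blocking.

Conversely, let player $0$ follow a blocking strategy $\tau$ while the others always exit. Everybody wins the outcome. A harmful play must avoid $\blacktriangledown$, so player $0$ is a victim and follows $\tau$. Every other player who moves in it deviates, hence is not a victim, hence wins. The play is thus unanimous, a contradiction.

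For the last claim, note that player $0$ then has only one strategy. ∎

#### The arena of a formula

Let $\varphi=Q_1z_1\cdots Q_mz_m\,(C_1\wedge\dots\wedge C_t)$ be a quantified formula with nonempty clauses. The game $G_\varphi$ has players $0$ and $1$, and one player per literal.

After an initial vertex of player $1$, the variables are treated in order. For $z_j$, player $1$ (if $Q_j=\exists$) or player $0$ (if $Q_j=\forall$) chooses between two vertices. These are owned by the players $z_j$ and $\neg z_j$, and both lead to the next stage. The literal players who move are thus the true literals of a valuation.

Player $1$ then cycles through the clauses forever. For each clause $C$, player $1$ picks a vertex $(C,\ell)$ with $\ell\in C$; these vertices also belong to player $1$.

Player $1$ always wins. A literal player wins if the opposite literal is picked only finitely often. These objectives are co-Büchi.

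A play is unanimous exactly when, from some point on, only true literals are picked. This can be arranged exactly when the valuation satisfies all clauses. Hence:

$$\text{player $0$ has a blocking strategy in }G_\varphi\iff\varphi\text{ is false.}\tag{1}$$

#### The arena of a machine

The *rejection problem* takes an alternating Turing machine $T$, whose alphabet is part of the input, and a number $r$ in unary. The machine starts on $r$ blank cells and rejects if it leaves them. The question is whether the existential side fails to force acceptance. The following facts are standard (compare [9]).

**Lemma 3.** *The rejection problem is EXPTIME-hard, and XP-hard for the parameter $r$. For deterministic $T$, it is PSPACE-hard, and W[1]-hard for $r$.*

*Proof.* An input word of length $m$, together with a head position on it, can be stored in the finite control of $T$. As PSPACE is closed under complement, this gives PSPACE-hardness.

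A deterministic computation of length at most $t\ge m$ can be simulated in alternating space $O(\log t)$ [7]. Apply this to the complement of the language to be reduced. Taking $t=2^{m^{O(1)}}$ gives EXPTIME-hardness. For a problem in XP with parameter $p$, take $t=m^{f(p)}$ and pack $\lceil\log m\rceil$ cells into one letter. The alphabet has polynomial size, and $r=O(f(p))$.

Finally, a polynomial-size deterministic machine whose letters are the vertices of a graph can enumerate all $r$-tuples on $r$ cells, and reject exactly when one of them is a clique. ∎

We may assume that the initial state $q_0$ does not halt, and that every non-halting state has a transition on every letter. The game $G_T$ has player $0$ and one player for each cell $j\in\{1,\dots,r\}$. It starts in $(q_0,1)$ and proceeds as follows.

- At $(q,j)$, player $j$ *announces* a letter $a$ by moving to $(q,j,a)$.
- The vertex $(q,j,a)$ belongs to player $j$ if $q$ is existential, and to player $0$ otherwise. Its owner picks a transition $\delta$ of $T$ from $(q,a)$ and moves to $(j,\delta)$.
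- The only edge from $(j,\delta)$ leads to the new state and head position, or to a sink $\mathsf{acc}$ or $\mathsf{rej}$ if $T$ halts. Player $0$ owns $(j,\delta)$ and the sinks.

An announcement of player $j$ is *truthful* if it is the letter last written in cell $j$, or the blank if there is none. Player $j$ wins if $\mathsf{acc}$ is reached and all announcements of $j$ are truthful. An automaton with colors $0$ and $1$ checks this by storing one letter.

The unanimous plays are the truthful plays that reach $\mathsf{acc}$, and these are the accepting computation paths of $T$. Hence:

$$\text{player $0$ has a blocking strategy in }G_T\iff T\text{ does not accept.}\tag{2}$$

### 3.4 SSE-checking problems

#### 3.4.1 A tool: forks

Consider a parity game and a monolithic machine. For $L\subseteq\Pi$, let $H_L$ be the following graph on pairs of a vertex and a state. Each transition $(q,u,q',v)$ gives an arc $(u,q)\to(v,q')$. If the owner of $u$ is not in $L$, it also gives an arc $(u,q)\to(w,q')$ for every other successor $w$ of $u$. A path has the payoff of its projection on $V$.

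**Definition 2 (fork).** Let $x,y\in\{0,1\}^\Pi$ be such that $L=\{i: y_i<x_i\}$ is nonempty. An *$(x,y)$-fork* consists of a transition $(q,u,q',v)$ and an edge $uw$ with $w\ne v$, such that:

- the owner of $u$ is not in $L$, and $(u,q)$ is reachable in $H_\Pi$ from the initial pair;
- $H_\Pi$ has an infinite path from $(v,q')$ with payoff $x$;
- $H_L$ has an infinite path from $(w,q')$ with payoff $y$.

**Lemma 4.** *Some compatible profile is not an SSE if and only if there is an $(x,y)$-fork for some $x,y$. For given $x,y$, the existence of a fork is decidable in polynomial time.*

*Proof.* The outcome of a profile and a harmful play give a fork at the point where they separate.

Conversely, the three paths of a fork prescribe transitions along two plays. These prescriptions agree up to and including the fork, and concern distinct histories afterwards. Choose any available transitions on the remaining histories. The resulting profile is compatible, the first play is its outcome, and the second is harmful.

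For the algorithm, we must find the nodes of a graph from which some path has a given payoff. Add $1$ to the colors of the players who must lose, so that everybody must win. As long as some player has an odd least color on some strongly connected component, delete the nodes of that component that have this color.

The nodes that a suitable path visits infinitely often stay within one component, so none of them is ever deleted. At the end, touring any component that contains a cycle gives a suitable path. The answer is the set of nodes that reach such a component in the original graph. ∎

#### 3.4.2 In parity games and ω-regular games

*Proof of Theorem 2, first two rows.*

- *Easiness: coNP, FPT and XP.* In the monolithic parity case, guessing $(x,y)$ in Lemma 4 gives coNP, and trying all $4^n$ pairs gives FPT. In the other cases, first build the products of Section 3.1. The total time is then $s^{O(n)}$.

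- *Easiness: PSPACE.* A node of the product has polynomial size, and arcs can be tested in polynomial time. The two infinite paths of a fork can be taken to be lassos. Guess $x$, $y$ and the fork, and guess the paths node by node. For each loop, store only its first node and each player's least color on it. Conclude by Savitch's theorem.

- *Hardness: monolithic parity games.* If $\varphi$ is purely existential, player $0$ has no choice in $G_\varphi$. By Lemma 2 and (1), "always exit" is an SSE of $G_\varphi^\blacktriangledown$ exactly when $\varphi$ is unsatisfiable. This profile is given by deterministic one-state machines, in either format.

- *Hardness: ω-regular games.* If $T$ is deterministic, player $0$ has no choice in $G_T$. By Lemma 2 and (2), "always exit" is an SSE of $G_T^\blacktriangledown$ exactly when $T$ does not accept. As $n=r+1$, Lemma 3 gives PSPACE-hardness and W[1]-hardness.

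- *Hardness: composite parity games.* Keep the arena of $G_T$, with $T$ deterministic, but store the tape in the Mealy machines: the machine of player $j$ remembers cell $j$ and announces it. Add an initial vertex where player $0$ chooses between $\mathsf{rej}$ and $(q_0,1)$, and let the machine of player $0$ choose $\mathsf{rej}$. Player $0$ always wins, and the others lose exactly when $\mathsf{acc}$ is reached. Everybody wins the outcome, so the harmful plays are the truthful plays that reach $\mathsf{acc}$. Lemma 3 applies again. ∎

### 3.5 Fixed-payoff SSE existence problem

#### 3.5.1 A tool: secure regions

Fix a parity game and a vector $x$. The victims of a play $\pi$, from any vertex, are now the players $i$ with $\mu_i(\pi)<x_i$. They do not change when a finite prefix is added or removed.

**Definition 3 (secure region).** Let $D\subseteq\Pi$. A profile $\sigma$ is *$D$-secure from $v$* if every play from $v$ that has victims has one who belongs to $D$ or deviates from $\sigma$. The region $S_D$ is the set of vertices from which some profile is $D$-secure.

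Clearly $S_D$ grows with $D$. By Lemma 1, a profile with payoff $x$ is an SSE exactly when it is $\emptyset$-secure from $v_0$. Define

$$U_D=\{u\in V:\text{ the owner $i$ of $u$ is in $D$, or }u\in S_{D\cup\{i\}}\}.$$

Monotonicity gives $S_D\subseteq U_D$, and $U_D$ depends only on the regions of strict supersets of $D$. Call a play *$D$-good* if it stays in $U_D$ and has either no victim or a victim in $D$.

**Lemma 5.** *The set $S_D$ is the winning region of $\Pi\setminus D$, playing against $D$ on the graph $(V,E)$, for the objective "the play is $D$-good". A play from $v_0$ with payoff $x$ is the outcome of an SSE if and only if it stays in $U_\emptyset$.*

*Proof.*

- *If $\sigma$ is $D$-secure from $v$, then every play from $v$ consistent with $\sigma_{-D}$ is $D$-good.*

  Only members of $D$ deviate along such a play, so if it has victims, one of them is in $D$. Let $hu$ be a prefix of the play. All deviators along $hu$ are in $D$, so the profile $g\mapsto\sigma(hg)$ is $D$-secure from $u$. Thus $u\in S_D\subseteq U_D$.

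- *If every play from $v$ consistent with $\tau_{-D}$ is $D$-good, then some profile $\sigma$ with the same outcome as $\tau$ is $D$-secure from $v$.*

  Let $\sigma$ follow $\tau$ until some player $i\notin D$ first deviates, say at $u$. The history up to $u$ extends to a play consistent with $\tau_{-D}$, so $u\in U_D$, which means $u\in S_{D\cup\{i\}}$. After that deviation, $\sigma$ follows a profile that is $(D\cup\{i\})$-secure from $u$, applied to the part of the history that starts at this occurrence of $u$.

  Consider a play that has victims. If the switch never happens, the play is $D$-good and has a victim in $D$. Otherwise, some victim is in $D$, or is $i$, or deviates after the switch. In the last two cases, that victim deviates from $\sigma$.

These two points prove the first claim. For $D=\emptyset$, the only consistent play is the outcome, and a play with payoff $x$ has no victim. This gives the second claim. ∎

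#### 3.5.2 A tool: one solver

In a *Muller game*, two sides $0$ and $1$ play on a graph with $N$ vertices. Each vertex carries a nonempty set of labels, out of $d$ labels in total. A play is won by side $w(C)$, where $C$ is the set of labels seen infinitely often. We assume that $w$ is computable in time polynomial in $d$. From every vertex, one of the two sides has a winning strategy [5].

**Lemma 6.** *The winning regions of a Muller game can be computed in time $3^d\,d!\,(Nd)^{O(1)}$ and space $(Nd)^{O(1)}$.*

*Proof.* A *subarena* is a set $X$ in which every vertex has a successor. A *$p$-trap* of $X$ is a subarena $Y\subseteq X$ from which side $p$ has no edge to $X\setminus Y$. Write $X\ominus_pZ$ for the set of vertices of $X$ from which $p$, playing in $X$, cannot force a visit to $Z$. It is a $p$-trap, computable in polynomial time.

A *$p$-dominion* of $X$ is a possibly empty set $K\subseteq X$ from which $p$, playing in $X$, can win while keeping the play in $K$. For such a $K$, keeping the same strategy shows that:

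(a) $K\cap Y$ is a $p$-dominion of $Y$, for every $p$-trap $Y$ of $X$;

(b) $K$ is a $p$-dominion of $X\ominus_{1-p}Z$, whenever $K\cap Z=\emptyset$.

*The procedure.* Let $R_0$ be the empty sequence, and let $R_b=R_{b-1},\,b,\,R_{b-1}$. The procedure $\mathrm{Solve}(X,C,b_0,b_1)$ takes a subarena $X$ whose labels are all in $C$, and divides it between the two sides.

1. Set $p=w(C)$, $q=1-p$ and $Y=X$.
2. For each term $\beta$ of $R_{b_q}$, perform a *round with budget $\beta$*. That is, for each $c\in C$ in turn:
   - call Solve on $Y\ominus_p\{\text{vertices labelled }c\}$, with labels $C\setminus\{c\}$ and with $b_q$ replaced by $\beta$;
   - replace $Y$ by $Y\ominus_qZ$, where $Z$ is the part that this call gives to $q$.
3. Give $Y$ to $p$ and $X\setminus Y$ to $q$.

We show by induction on $|C|$ that each side $e$ receives all its dominions of $X$ with fewer than $2^{b_e}$ vertices. Winning regions are dominions, so $b_0=b_1=\lfloor\log_2N\rfloor+1$ then solves the game. If $C$ is empty, so is $X$, and there is nothing to prove.

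*Dominions of $p$.* Let $K$ be a $p$-dominion of the current $Y$ with $|K|<2^{b_p}$. By (a) and the induction hypothesis, $K$ does not meet the next set $Z$. By (b), it remains a dominion of the next $Y$. So it survives until the end.

*Dominions of $q$.* Each value of $Y$ is a $q$-trap of all earlier values. By (a), what remains of a $q$-dominion is therefore always a $q$-dominion. By (b) and the induction hypothesis:

(∗) a round with budget $\beta$ removes every $q$-dominion that has fewer than $2^\beta$ vertices and misses some label of $C$.

We prove by induction on $b$ that the rounds $R_b$, started from any $Y$, remove every $q$-dominion $K$ of $Y$ with $|K|<2^b$. This is trivial for $b=0$. For $b\ge1$, let $J\subseteq K$ be maximal among the $q$-dominions of $Y$ with $|J|<2^{b-1}$. The first block $R_{b-1}$ removes $J$, so assume $J\ne K$.

Fix a winning strategy of $q$ that starts from a vertex of $K\setminus J$ and stays in $K$. Consider the histories that are consistent with it and avoid $J$. There are such a history $h$ and a label $c\in C$ for which none of these histories properly extends $h$ and ends in a vertex labelled $c$. Otherwise we could build a consistent play that sees all of $C$ infinitely often, and $p$ would win it.

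Let $u$ be the last vertex of $h$, and let $J'$ be the set of last vertices of its proper extensions among these histories. Both $J\cup J'$ and $J^+=J\cup J'\cup\{u\}$ are $q$-dominions of $Y$ contained in $K$: side $q$ continues the fixed strategy until $J$ is entered, and then wins inside $J$.

Once $J$ is removed, what remains of $J\cup J'$ misses $c$, so the middle round removes it by (∗). Then $u$ is gone too, because $q$ can force the play from $u$ into $J\cup J'$ in one step, and the remaining set is a $q$-trap. By maximality, $|J^+|\ge2^{b-1}$. Fewer than $2^{b-1}$ vertices of $K$ are left, and the last block $R_{b-1}$ removes them.

*Cost.* The recursion has depth at most $d$, and each call does polynomial work of its own. This gives the space bound.

Put $\ell=b_0+b_1$. The term $b-j$ occurs $2^j$ times in $R_b$, for $0\le j<b$. By induction on $d$, the number of calls is at most $3^d\,d!\,4^\ell$, since

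$$1+d\sum_{j\ge0}2^j\cdot3^{d-1}(d-1)!\,4^{\ell-j}\;=\;1+2\cdot3^{d-1}d!\,4^\ell\;\le\;3^d\,d!\,4^\ell.$$

For the initial call, $4^\ell\le(2N)^4$. ∎

#### 3.5.3 In parity games and ω-regular games

*Proof of Theorem 2, third row.*

- *Easiness.* Take a parity game with $N$ vertices. Label each vertex $v$ with the pairs $(i,\kappa_i(v))$, for $i\in\Pi\cup\{\mathsf{Corr}\}$. To require that a play stay in a set $U$, turn the vertices outside $U$ into sinks carrying one extra, losing label. The number $d$ of labels that occur satisfies $n\le d\le(n+1)k+1$, and is polynomial in $s$.

  To compute $S_D$, compute $S_{D\cup\{i\}}$ recursively for each $i\notin D$ in turn, form $U_D$, and solve the game of Lemma 5 by Lemma 6. Once $U_\emptyset$ is known, one more call, with all vertices given to one side, decides whether some play from $v_0$ stays in $U_\emptyset$, has payoff $x$ and satisfies $\mathsf{Corr}$. By Lemma 5, this answers the problem.

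  The recursion has depth at most $n$ and makes $O(n!)$ calls to the solver. So the algorithm uses

  $$\text{time }d^{O(d)}N^{O(1)}\qquad\text{and}\qquad\text{space }(Nd)^{O(1)}.$$

  For parity games, $N\le s$, which gives PSPACE and FPT in $(n,k)$. For ω-regular games, the product has $N\le s^{n+2}$ and the same bounds on $d$, which gives EXPTIME and XP.

- *Hardness: parity games.* By Lemma 2 and (1), the co-Büchi game $G_\varphi^\blacktriangledown$ has an SSE with payoff $(1,\dots,1)$ exactly when $\varphi$ is false. This gives PSPACE-hardness.

- *Hardness: two players.* Let $G$ be a zero-sum parity game between players $0$ and $1$, preceded by an initial vertex of player $1$. The unanimous plays are those that player $1$ wins. By Lemma 2, $G^\blacktriangledown$ has an SSE with payoff $(1,1)$ exactly when player $0$ wins $G$.

- *Hardness: ω-regular games.* By Lemma 2 and (2), $G_T^\blacktriangledown$ has an SSE with payoff $(1,\dots,1)$ exactly when $T$ does not accept. Here $n=r+1$ and $k=2$, so Lemma 3 gives EXPTIME-hardness and XP-hardness.

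None of these reductions uses $\mathsf{Corr}$, so all bounds hold for both versions of the problem. ∎

## 4 Conclusion

The classification of [3] follows from looking at the victims of a play rather than at the coalition behind it. The outcomes of SSEs with payoff $x$ are the plays with that payoff that stay in one set of vertices. That set is computed by nested two-player games on a single graph, and the same computation gives all four upper bounds for existence. The same viewpoint gives the lower bounds: once the profile tells the players to exit, a harmful play needs the agreement of all who continue.
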